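# Increasing subsequences of skew Brownian permutons: A phase transition & a universal slope

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the growth exponent of the longest increasing subsequence in permutations sampled from the *skew Brownian permuton* with correlation $\rho$ and skewness $q$. Borga, Da Silva and Gwynne conjectured that this exponent tends to $1/2$ as $\rho\to-1$, for every $q$. We disprove the conjecture and locate a *phase transition*: the exponent tends to $1/2$ if and only if $q\ge1/2$. We also show that it equals $1-q/\pi+o(q)$ as $q\to0$, uniformly in $\rho$. One of our tools is an explicit lower bound that holds for all parameters and depends on $q$ alone.

> *In which we approach two sides of the parameter space. On one of them the exponent undergoes a phase transition. On the other it forgets the correlation.*

## 1. Overview of the main results

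The skew Brownian permutons were proposed in [Bor21, Chapter 6] as a universality class for random constrained permutations, and they were constructed in [Bor23]. The last chapter of [Bor21] raises the following problem.

$$\textit{How does the longest increasing subsequence depend on the two parameters?}$$

### 1.1 The model

Fix $\rho\in(-1,1)$ and $q\in(0,1)$. Given a driving process $(X,Y)$ and a starting time $u$, consider the equation

$$dZ(t)=\mathbf 1_{\{Z(t)>0\}}\,dY(t)-\mathbf 1_{\{Z(t)\le0\}}\,dX(t)+(2q-1)\,d\mathcal L(t),\qquad t\ge u,\tag{1}$$

where $\mathcal L$ is the symmetric local time of $Z$ at zero. We write $Z^{(u)}$ for the solution with $Z^{(u)}(u)=0$.

Let $(X,Y)$ be a Brownian excursion of correlation $\rho$ and duration one in the non-negative quadrant. The skew Brownian permuton $\boldsymbol\mu_{\rho,q}$ is the image of Lebesgue measure on $[0,1]$ under $t\mapsto(t,\varphi(t))$, where

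$$\varphi(t)=\operatorname{Leb}\{u<t: Z^{(u)}(t)<0\}+\operatorname{Leb}\{v\ge t: Z^{(t)}(v)\ge0\}.$$

Let $\boldsymbol\sigma_n$ be the permutation induced by $n$ independent points sampled from $\boldsymbol\mu_{\rho,q}$. Set

$$\underline\ell(\rho,q)=\sup\{\alpha:\mathbb P(\operatorname{LIS}(\boldsymbol\sigma_n)\ge n^\alpha)\to1\},\qquad
\overline\ell(\rho,q)=\inf\{\alpha:\mathbb P(\operatorname{LIS}(\boldsymbol\sigma_n)\le n^\alpha)\to1\}.$$

### 1.2 Earlier work

- Borga, Gwynne and Sun [BGS22] proved that $\operatorname{LIS}(\boldsymbol\sigma_n)$ is sublinear.
- The boundary case $\rho=1$ gives the Brownian separable permutons. Borga, Da Silva and Gwynne [BDG23] obtained power-law bounds there. Adhikari, Borga, Budzinski, Da Silva and Sénizergues [ABB+25] then found the exact exponent.
- Borga, Gwynne and Solé-Pi [BGSP26], building on [BGW26], found the exponents of several discrete models tied to face-weighted bipolar orientations. For instance, uniform Baxter permutations have exponent $3/4$. These models lie on a single curve in the $(\rho,q)$-plane.

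The expected picture for general parameters is [BDG23, Conjecture 1.7]. It predicts an exponent $\ell$ that is continuous on $[-1,1]\times(0,1)$ and satisfies $\ell(-1,q)=1/2$ for every $q$. We refer to [BFW26] for a recent survey.

### 1.3 The phase transition

**Theorem 1.1.**

(a) *If $q_0\in[1/2,1)$, then $\underline\ell(\rho,q)$ and $\overline\ell(\rho,q)$ both tend to $1/2$ as $(\rho,q)\to(-1,q_0)$.*

(b) *If $q\in(0,1/2)$, then $\inf_{\rho\in(-1,1)}\underline\ell(\rho,q)>1/2$.*

Hence the conjecture above is false, whatever definition one adopts for the permuton at $\rho=-1$. Item (b), and the lower bound in Item (a), follow from our next result.

**Theorem 1.2.** *For all $\rho\in(-1,1)$ and $q\in(0,1)$,*

$$\underline\ell(\rho,q)\ \ge\ \max\left\{\frac12,\ 1-\frac2\pi\arctan\frac q{1-q}\right\}.$$

### 1.4 The universal slope

**Theorem 1.3.** *There are absolute constants $C,q_*>0$ such that, for all $\rho\in(-1,1)$ and $q\in(0,q_*)$,*

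$$1-\frac q\pi-\frac{Cq}{\log(1/q)}\ \le\ \underline\ell(\rho,q)\ \le\ \overline\ell(\rho,q)\ \le\ 1-\frac q\pi+\frac{Cq}{\log(1/q)}.$$

Some comments are in order.

- Theorem 1.3 shows that the conjecture fails by a wide margin. Near $\rho=-1$, the exponent can be arbitrarily close to $1$.
- Replacing $(Z,X,Y,q)$ by $(-Z,Y,X,1-q)$ preserves (1). So all three theorems hold for decreasing subsequences, with $1-q$ in place of $q$.
- These results fall short of a formula for the exponent at every $(\rho,q)$. We neither prove nor use that $\underline\ell=\overline\ell$.

Section 2 reduces the problem to a random order on the real line. Theorems 1.2, 1.1 and 1.3 are then proved in Sections 3, 4 and 5, respectively.

## 2. The infinite-volume order

### 2.1 Background on the equation

We use the following results of [Bor23, Sections 1–3].

- When $(X,Y)$ is a Brownian motion of correlation $\rho$, equation (1) has a pathwise unique strong solution. It is a fixed measurable, non-anticipating function of the increments of $(X,Y)$ after time $u$. Its law is that of a skew Brownian motion of parameter $q$.
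- The same function gives the solutions driven by the excursion. Almost surely, for almost all $u<v$, we have $\varphi(u)<\varphi(v)$ if and only if $Z^{(u)}(v)<0$.

The absolute value of a skew Brownian motion is a reflected Brownian motion. Given the absolute value, the excursions after the first zero are independently positive with probability $q$. If $\bar\Phi$ denotes the standard Gaussian tail, then

$$\mathbb P_z(Z(t)>y)=\bar\Phi\Big(\frac{y-z}{\sqrt t}\Big)+(2q-1)\,\bar\Phi\Big(\frac{|y|+|z|}{\sqrt t}\Big).\tag{2}$$

In particular,

$$\mathbb P_z(Z(t)>0)\le q\qquad\text{for all } z\le0.\tag{3}$$

From now on, $W=(X,Y)$ is a two-sided Brownian motion with standard coordinates and correlation $\rho$. Let $(\mathcal F_t)$ be the completed filtration generated by its increments.

For an $\mathcal F_s$-measurable $z$, let $Z^{s,z}$ be the solution of (1) started from $z$ at time $s$. A solution has the increments of $Y$ on any interval where it is positive, and those of $-X$ on any interval where it is negative. So two solutions that meet stay equal until they hit zero, and afterwards by pathwise uniqueness. Therefore *solutions never cross*. Uniqueness also shows that the family of solutions is covariant under Brownian scaling.

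For $u<v$, write $u\prec v$ if $Z^{(u)}(v)<0$. Otherwise write $v\prec u$ and call the pair *inverted*. Each fixed pair is inverted with probability $q$. Since solutions do not cross, $\prec$ is almost surely a total order on any countable set of times chosen independently of $W$. A *chain* is a finite set of times containing no inverted pair.

The next object controls all the trajectories issued from an interval.

**Definition 2.1.** The *barrier* of the interval $[a,b]$ is the process $B^{[a,b]}=Z^{b,-\xi}$, where $\xi=X(b)-\min_{[a,b]}X$.

Let $u\in[a,b]$. If $Z^{(u)}(b)<0$ and $g$ is the last zero of $Z^{(u)}$ before $b$, then $Z^{(u)}(b)=X(g)-X(b)\ge-\xi$. Thus, almost surely,

$$Z^{(u)}\ge B^{[a,b]}\qquad\text{on }[b,\infty).\tag{4}$$

### 2.2 From the line to the permuton

Take a Poisson process of intensity one on $\mathbb R$, independent of $W$. Let $L(T)$ be the largest size of a chain of Poisson points in $(0,T]$. The analogous quantities for disjoint intervals are independent. Set

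$$\underline\alpha=\liminf_{T\to\infty}\frac{\log\mathbb E L(T)}{\log T},\qquad \overline\alpha=\limsup_{T\to\infty}\frac{\log\mathbb E L(T)}{\log T}.$$

Let $a(T)$ be the least integer $a\ge1$ such that $\mathbb P(L(T)\ge a)\le1/2$.

**Lemma 2.2.** *For every integer $k\ge0$, we have $\mathbb P(L(T)\ge k\,a(T))\le2^{-k}$. Moreover, $(a(T)-1)/2\le\mathbb E L(T)\le2a(T)$.*

*Proof.* Write $a=a(T)$ and let $\tau$ be the first time $t$ with $L(t)\ge a$. If $(0,T]$ contains a chain of size $(k+1)a$, then $\tau\le T$, and the last $ka$ points of the chain lie in $(\tau,\tau+T]$. The strong Markov property of $W$ and of the Poisson process gives the first claim by induction. Summing over $k$ bounds the mean from above. The lower bound on the mean follows from the minimality of $a$. ∎

**Proposition 2.3.** *We have $\underline\alpha\le\underline\ell\le\overline\ell\le\overline\alpha$.*

*Proof.* We first recall the law of the excursion; see [MS19, Section 3], and [Bor21, Appendix A] for $\rho=-1/2$. Apply a linear map that turns $W$ into a standard planar Brownian motion. The quadrant becomes a cone of opening $\pi/p$ for some $p>1$. On this cone, set

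$$\nu_s(re^{i\theta})=s^{-1-p}\,r^p\sin(p\theta)\,e^{-r^2/2s}.$$

Up to a constant independent of $\delta$, the law of the excursion on $[\delta,1-\delta]$ is obtained as follows. Start a Brownian motion from the measure $\nu_\delta(x)\,dx$, kill it when it leaves the cone, and weight its endpoint by $\nu_\delta$. Hence the increments of the excursion on $[\delta,1-\delta]$ have density at most

$$C\|\nu_\delta\|_1\|\nu_\delta\|_\infty\le C'\delta^{-1-p}\tag{5}$$

with respect to Brownian increments, where the constants depend on $\rho$.

The variable $\operatorname{LIS}(\boldsymbol\sigma_n)$ is the largest size of a chain among $n$ uniform times in $[0,1]$, for the order driven by the excursion. Fix $\varepsilon>0$.

For the upper bound, take $\delta=n^{-2}$. With probability tending to one, all $n$ times lie in $[\delta,1-\delta]$. Outside an event of exponentially small probability, these times can be realized as a subset of a Poisson process of intensity $2n$. By Lemma 2.2, $\mathbb P(L(2n)\ge n^{\overline\alpha+\varepsilon})$ decays faster than any power of $n$. Scaling and (5) give $\overline\ell\le\overline\alpha+\varepsilon$.

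For the lower bound, take $\delta=1/4$. With probability tending to one, the $n$ times can be made to contain a Poisson process of intensity $n/2$. Cut $[1/4,3/4]$ into $K=\lceil\log n\rceil$ equal pieces. Under the Brownian law, each piece independently contains a chain of size $a(n/4K)-1$ with probability at least $1/2$. Lemma 2.2 and (5) give $\underline\ell\ge\underline\alpha-\varepsilon$. ∎

It is therefore enough to prove our theorems for $\underline\alpha$ and $\overline\alpha$.

## 3. An explicit lower bound

The goal of this section is Theorem 1.2. We borrow an observation from monotonicity testing, due to Ergün, Kannan, Kumar, Rubinfeld and Viswanathan [EKK+00]. If two entries of a sequence are inverted, then every entry between them is inverted with one of the two. So the entries that have few inversions in every window form an increasing subsequence.

In our model, the probability of being such an entry has an explicit exponent. For $u\in\mathbb R$ and $t\ge0$, set

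$$A_u^+(t)=\int_0^t\mathbf 1_{\{Z^{(u)}(u+s)>0\}}\,ds,\qquad A_u^-(t)=\int_0^t\mathbf 1_{\{Z^{(u-s)}(u)>0\}}\,ds.$$

These processes measure the times inverted with $u$ on its right and on its left. They are independent, because they use the increments of $W$ after and before $u$, respectively.

### 3.1 Looking backward

The following lemma is an instance of Siegmund duality [Sie76].

**Lemma 3.1.** *The processes $A_u^-$ and $A_u^+$ have the same law.*

*Proof.* Fix times $u=w_0>w_1>\dots>w_k$. Put $D_0=0$ and

$$D_j=\sup\{z\in\mathbb Q: Z^{w_j,-z}(u)>0\},\qquad j\ge1.$$

We show by induction that $(D_j)_j$ is a skew Brownian motion observed at the times $u-w_j$.

Let $z\in\mathbb Q$ and $t=w_{j-1}-w_j$. The variable $Z^{w_j,-z}(w_{j-1})$ has no atoms and is independent of $D_0,\dots,D_{j-1}$. Comparing with the solutions started from rational points at time $w_{j-1}$, we obtain, up to a null set,

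$$\{Z^{w_j,-z}(u)>0\}=\{Z^{w_j,-z}(w_{j-1})>-D_{j-1}\}.$$

The right-hand side of (2) is invariant under $(z,y)\mapsto(-y,-z)$. So, given $D_0,\dots,D_{j-1}$, this event has probability $\mathbb P_{D_{j-1}}(Z(t)>z)$, which is continuous in $z$. The event contains $\{D_j>z\}$ and is contained in $\{D_j\ge z\}$. This identifies the conditional law of $D_j$ and completes the induction.

Taking $z=0$ gives $\{Z^{(w_j)}(u)>0\}=\{D_j>0\}$ almost surely. Thus the integrands defining $A_u^-$ and $A_u^+$ have the same finite-dimensional distributions. They are bounded and jointly measurable, so the integrals have the same joint moments, and hence the same law. ∎

### 3.2 A persistence estimate

For $\lambda\in(0,1)$, set

$$r(\lambda)=\frac2\pi\arctan\left(\frac q{1-q}\sqrt{\frac{1-\lambda}\lambda}\right).$$

Estimates of the following type are known for general additive functionals [BBT23]. We include the short proof for our case.

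**Lemma 3.2.** *For every sufficiently large $t_0$, as $T\to\infty$,*

$$\mathbb P\big(A_0^+(t)<\lambda t\ \text{ for all }t\in[t_0,T]\big)\ge T^{-r(\lambda)/2-o(1)}.$$

*Proof.* Let $f(t)=A_0^+(t)-\lambda t$, and let $(\tau_x)_{x\ge0}$ be the inverse local time of $Z^{(0)}$. Then $\tau_x$ has the law of $x^2/N^2$, where $N$ is a standard Gaussian variable.

The times spent on the positive and negative sides up to $\tau_x$ are independent subordinators, distributed as $\tau_{qx}$ and $\tau_{(1-q)x}$. Therefore $S_x=f(\tau_x)$ is a strictly $1/2$-stable process. With $N'$ an independent copy of $N$, its positivity parameter is

$$\mathbb P\left(\frac{(1-\lambda)q^2}{N^2}>\frac{\lambda(1-q)^2}{N'^2}\right)=r(\lambda).$$

A strictly stable process with positivity parameter $r\in(0,1)$ satisfies $\mathbb P(\sup_{[0,x]}S<1)\sim cx^{-r}$ for some $c>0$ [Ber96, Proposition VIII.2].

Since $f$ is monotone on each excursion, $\sup_{[0,\tau_x]}f=\sup_{[0,x]}S$. Take $x=\sqrt T\log T$. Then $\mathbb P(\tau_x<T)$ decays faster than any power of $T$, and so

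$$\mathbb P\big(f<1\text{ on }[0,T]\big)\ge T^{-r(\lambda)/2-o(1)}.$$

For large $t_0$, the event $\{\tau_1\le t_0,\ S_1\le-1\}$ has positive probability. The strong Markov property at $\tau_1$ concludes the proof. ∎

### 3.3 Proof of Theorem 1.2

Choose $t_0$ so that Lemma 3.2 applies to both $\lambda$ and $1-\lambda$. Call a time $u$ *good* if

$$A_u^+(t)<\lambda t\quad\text{and}\quad A_u^-(t)<(1-\lambda)t\qquad\text{for all }t\in[t_0,T].$$

Keep the good Poisson points $u\in(0,T]$ for which $(u,u+t_0]$ contains no Poisson point.

The kept points form a chain. Indeed, suppose that $u<v$ are kept and $v\prec u$. By transitivity and Fubini's theorem, almost every $w\in(u,v)$ satisfies $w\prec u$ or $v\prec w$. Since $t_0<v-u\le T$, this gives the contradiction

$$v-u\le A_u^+(v-u)+A_v^-(v-u)<v-u.$$

The Mecke formula, the independence of $A_u^+$ and $A_u^-$, and Lemmas 3.1 and 3.2 now give

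$$\mathbb E L(T)\ge e^{-t_0}\,T^{\,1-\frac12(r(\lambda)+r(1-\lambda))-o(1)}.$$

Taking $\lambda=1/2$ yields $\underline\alpha\ge1-\frac2\pi\arctan\frac q{1-q}$. Letting $\lambda\to0$ yields $\underline\alpha\ge1/2$. ∎

## 4. The phase transition

We turn to the upper bound in Theorem 1.1(a). The idea is that, for $\rho$ close to $-1$ and $q\ge1/2$, the Brownian motion $Y$ is almost decreasing along every chain. This holds only over a bounded range of scales, so we first show that such a range suffices.

### 4.1 A finite-size criterion

Fix an integer $\Lambda\ge2$. Call a set $A\subseteq\{1,\dots,\Lambda\}$ *admissible* if, for all $i<j$ in $A$, the barrier $B^{[i-1,i]}$ takes a negative value on $[j-1,j]$.

**Lemma 4.1.** *Let $N\ge1$ be an integer. Suppose that, with probability at least $3/4$, every admissible set has at most $N$ elements. Then*

$$\overline\alpha\le\frac{\log\big(N\lceil\log_2(4\Lambda)\rceil\big)}{\log\Lambda}.$$

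*Proof.* Cut $(0,\Lambda T]$ into $\Lambda$ blocks of length $T$. By (4), the blocks met by a chain form an admissible set for the rescaled Brownian motion.

Let $k=\lceil\log_2(4\Lambda)\rceil$. By Lemma 2.2, with probability at least $3/4$ no block contains a chain of size $k\,a(T)$. Therefore $a(\Lambda T)\le Nk\,a(T)$. We conclude by iterating this inequality and using the monotonicity of $a$. ∎

### 4.2 Almost decreasing subsequences of Brownian motion

The next lemma adapts the multiscale argument that Angel, Balka and Peres [ABP17] used for monotone subsequences of random walks.

**Lemma 4.2.** *Fix an integer $J\ge1$. For an integer $M$, let $\Lambda=M^{2J}$ and $h=\log M$. There is an absolute constant $C$ such that the following holds with probability tending to one as $M\to\infty$. Every set $A\subseteq\{1,\dots,\Lambda\}$ satisfying*

$$Y(i')\le Y(i)+3h\qquad\text{for all }i<i'\text{ in }A\tag{6}$$

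*has at most $(Ch^4)^JM^{J+1}$ elements.*

*Proof.* For $0\le j\le J$, a *$j$-time* is a multiple $t$ of $M^{2j}$ in $(0,\Lambda]$. Its *$j$-cell* is $(t-M^{2j},t]$. A *$j$-window* is an interval $[rM^j,(r+1)M^j)$ with $r\in\mathbb Z$. With probability tending to one, the following two properties hold.

1. For every $j\le J$, the oscillation of $Y$ on each $j$-cell is at most $hM^j$.
2. For every $j<J$, every $(j+1)$-cell and every $j$-window, the cell contains at most $4M\lceil h^2\rceil$ $j$-times at which $Y$ lies in the window.

The first property follows from Gaussian tails and a union bound.

For the second, rescale to a standard Gaussian walk of $M^2$ steps. From any starting point, the expected number of visits to a unit interval is at most

$$1+\sum_{k=1}^{M^2}(2\pi k)^{-1/2}\le2M.$$

By the Markov property, the probability of at least $4Mm$ visits is at most $2^{-m}$. A union bound over the cells and the time of the first visit to the window bounds the failure probability by $J\Lambda2^{-h^2}=o(1)$.

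Assume both properties and let $A$ satisfy (6). Let $A_j$ be the set of $j$-times whose $j$-cell meets $A$. For $t\in A_j$, put

$$m(t)=\min\{Y(s):s\in A_j,\ s\le t\}.$$

By (6) and the first property, $m(t)\le Y(t)\le m(t)+5hM^j$.

For $j<J$, label each $t\in A_j$ by the $(j+1)$-cell containing it and by $\lfloor m(t)/M^j\rfloor$. Both coordinates of the label are monotone in $t$. Hence there are at most $|A_{j+1}|+hM^{J-j}+1$ labels. Each label confines $Y(t)$ to at most $5h+2$ windows, so the second property gives

$$|A_j|\le C_1Mh^3\big(|A_{j+1}|+hM^{J-j}\big).$$

Since $|A_J|\le1$, downward induction yields $|A_j|\le(Ch^4)^{J-j}M^{J-j+1}$. Finally, $A_0=A$. ∎

### 4.3 Proof of Theorem 1.1

By Theorem 1.2, only the upper bound in Item (a) remains. Fix $J$ and keep the notation of Lemma 4.2. Choose $M$, depending only on $J$, so large that:

- $h\ge2$ and $(Ch^4)^J\lceil\log_2(4\Lambda)\rceil\le M$;
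- with probability at least $7/8$, the conclusion of Lemma 4.2 holds, and both $X$ and $Y$ oscillate by at most $h$ on each $[i-1,i]$ with $1\le i\le\Lambda$.

Write $B_i=B^{[i-1,i]}$, and let $\mathcal L_i$ be its local time. For $v\ge i$, equation (1) reads

$$B_i(v)=B_i(i)+Y(v)-Y(i)-\int_i^v\mathbf 1_{\{B_i\le0\}}\,d(X+Y)+(2q-1)\mathcal L_i(v).\tag{7}$$

We want the stochastic integral to have absolute value at most $1$, and the last term to be at least $-1$, for all $1\le i\le v\le\Lambda$. The process $X+Y$ has variance $2(1+\rho)$ per unit time, and $\mathbb E\mathcal L_i(\Lambda)\le\sqrt\Lambda$. By Doob's and Markov's inequalities, the desired bounds fail with probability at most

$$2(1+\rho)\Lambda^2+(1-2q)_+\,\Lambda^{3/2}.$$

This is less than $1/8$ when $(\rho,q)$ is close enough to $(-1,q_0)$, because $q_0\ge1/2$.

Work on the intersection of these events. Let $i<j$ belong to an admissible set, so that $B_i(v)<0$ for some $v\in[j-1,j]$. Since $B_i(i)\ge-h$, equation (7) gives $Y(v)\le Y(i)+h+2$. It follows that $Y(j)\le Y(i)+3h$.

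Thus every admissible set satisfies (6). Lemmas 4.1 and 4.2 give

$$\overline\alpha\le\frac{\log M^{J+2}}{\log M^{2J}}=\frac12+\frac1J.$$

Since $J$ is arbitrary, the theorem follows. ∎

## 5. The universal slope

Throughout this section, $q$ is small and $M=\lfloor q^{-1/2}\rfloor$. All constants, including those in $O(\cdot)$, are absolute.

We cut an interval into $M$ blocks and show that an optimal chain loses about $\frac q\pi M\log M$ of them on average. A *run* is a possibly empty set of consecutive indices in $\{1,\dots,M\}$. Both bounds come from removing one run at each scale. For the lower bound, we discard the smaller of two competing runs, in the spirit of the selection rule of [BDG23].

### 5.1 A renormalization lemma

The removed run may be correlated with the contents of the blocks. The next lemma shows that this correlation only affects the error term.

**Lemma 5.1.** *Fix $C_0\ge1$. Let $(U_n)_{n\ge0}$ be non-negative square-integrable random variables such that*

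$$U_{n+1}\overset{d}{=}\sum_{i\in\{1,\dots,M\}\setminus I_n}U_{n,i}.$$

*Here $U_{n,1},\dots,U_{n,M}$ are independent copies of $U_n$, and $I_n$ is a random run that may depend on them. Suppose that each $|I_n|$ has the law of a fixed variable $R$, that $\mathbb E U_0>0$, and that*

$$\mathbb P(R>0)\le qM,\qquad\mathbb E R^2\le C_0qM^2,\qquad\operatorname{Var}U_0\le4q(\mathbb E U_0)^2.$$

*If $q$ is small enough in terms of $C_0$, then for every $n$,*

$$\left|\frac{\mathbb E U_{n+1}}{\mathbb E U_n}-(M-\mathbb E R)\right|\le16\sqrt{C_0}\,qM.\tag{8}$$

*Proof.* Put $m_n=\mathbb E U_n$ and $v_n=\sqrt{\operatorname{Var}U_n}/m_n$. We prove by induction that $v_n\le4\sqrt{C_0q}$. This holds for $n=0$.

Let $S_k=\sum_{i\le k}(U_{n,i}-m_n)$. Since $I_n$ is a run,

$$U_{n+1}\overset d=(M-|I_n|)m_n+S_M-\Delta,\qquad|\Delta|\le2\max_{k\le M}|S_k|\cdot\mathbf 1_{\{I_n\ne\emptyset\}}.$$

Doob's inequality gives $\|\Delta\|_2\le4\sqrt M\,v_nm_n$. By Cauchy–Schwarz,

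$$\mathbb E|\Delta|\le\|\Delta\|_2\sqrt{qM}\le16\sqrt{C_0}\,qM\,m_n.$$

This proves (8) at step $n$. For small $q$, it also gives $m_{n+1}\ge Mm_n/2$. The triangle inequality for standard deviations then yields

$$v_{n+1}\le2\sqrt{C_0q}+\frac{10}{\sqrt M}\,v_n.$$

This is at most $4\sqrt{C_0q}$ once $M\ge400$. ∎

### 5.2 The upper bound: Swapped intervals & the arcsine law

For integers $k\ge1$ and $k\le b\le M-k-1$, define

$$E_{b,k}=\big\{B^{[b-k,b]}>0\text{ on }[b+1,b+k+1]\big\}.$$

By (4), on this event no chain meets both $[b-k,b]$ and $[b+1,b+k+1]$. Let $R$ be the largest $k$ for which some $E_{b,k}$ occurs, and set $R=0$ if none occurs.

**Lemma 5.2.** *We have $\mathbb P(R>0)\le qM$, $\ \mathbb E R^2\le qM^2$, and $\ \mathbb E R=\frac q\pi M\log M+O(qM)$.*

*Proof.* Let $\beta$ be a standard Brownian motion. By Lévy's identity, the barrier $B^{[b-k,b]}$ starts from a point distributed as $-|\beta(k)|$. Its absolute value is therefore distributed as $|\beta(k+\cdot)|$.

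In this representation, $E_{b,k}$ occurs exactly when the last zero of $\beta$ before $2k+1$ lies in $[k,k+1]$ and the following excursion receives a positive sign. The arcsine law gives

$$\mathbb P(E_{b,k})=\frac q\pi\int_k^{k+1}\frac{dg}{\sqrt{g(2k+1-g)}}\ \in\ \left[\frac q{\pi(k+\frac12)},\ \frac q{\pi k}\right].$$

Let $b<b'$. The event $E_{b,k}$ is contained in $\{B^{[b-k,b]}(b+1)>0\}$, which belongs to $\mathcal F_{b'}$. Applying (3) twice gives $\mathbb P(E_{b,k}\cap E_{b',k})\le q^2$.

Extending an interval to the left lowers its barrier, so $E_{b,k+1}\subseteq E_{b,k}$. Hence $\{R\ge k\}=\bigcup_bE_{b,k}$. For $1\le k\le M/2$, the Bonferroni inequalities give

$$\frac{(M-2k)q}{\pi(k+\frac12)}-M^2q^2\ \le\ \mathbb P(R\ge k)\ \le\ \frac{qM}{\pi k}.$$

All three claims follow by summation, using $R\le M/2$ and $M^2q\le1$. ∎

*Proof of the upper bound in Theorem 1.3.* We define a variable $U_n$ for each interval of length $M^n/q$, as a function of the Brownian increments and the Poisson points in that interval.

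Let $U_0$ be the number of Poisson points. Then $\operatorname{Var}U_0=q(\mathbb E U_0)^2$.

To define $U_{n+1}$, cut the interval into $M$ equal blocks and rescale it to $[0,M]$. If $R=0$, sum the values of $U_n$ over all blocks. Otherwise, take the least $b$ for which $E_{b,R}$ occurs. This event specifies two runs of $R$ blocks. Omit from the sum the run with the smaller total value of $U_n$, breaking ties to the left.

Every chain misses one of the two runs. By induction, $L(M^n/q)\le U_n$. Lemmas 5.1 and 5.2 give

$$\overline\alpha\le\frac{\log\big(M-\frac q\pi M\log M+O(qM)\big)}{\log M}=1-\frac q\pi+O\Big(\frac q{\log(1/q)}\Big).\qquad∎$$

### 5.3 The lower bound: Repairing one descent

Consider the order $\prec$ on the integers $0,1,\dots,M$. Say that $s\in\{0,\dots,M-1\}$ is a *descent* if $s+1\prec s$. These events are independent and have probability $q$.

Let $G_s$ be the event that $s$ is the only descent. On $G_s$, there are integers $a,b\ge1$ such that

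$$\{i\le s: s+1\prec i\}=\{s-a+1,\dots,s\},\qquad\{j>s:j\prec s\}=\{s+1,\dots,s+b\}.$$

Removing either set leaves a chain.

**Lemma 5.3.** *For every $k\ge2$,*

$$\mathbb P\big(G_s,\ \min(a,b)\ge k\big)\le\frac q{\pi(k-1)}+3q^{3/2}.$$

*Proof.* Put $Z=Z^{(s)}$ and $Z'=Z^{(s-k+1)}$. The event in the statement implies both

$$H=\{Z'(s)<0<Z'(s+1)\}\qquad\text{and}\qquad Z(s+k)>0.$$

On $H$, we have $Z'\le Z$ after time $s$.

We first show that the two trajectories are usually close at time $s+1$. Suppose that $H$ occurs and $Z(s+1)-Z'(s+1)>\sqrt q$. Let $g$ be the last zero of $Z'$ before $s+1$. Both processes are positive on $(g,s+1]$, so they have the same increments there. Hence $Z(g)>\sqrt q$, and the stopping time

$$\tau=\inf\{t\ge s:Z(t)\ge\sqrt q,\ Z'(t)\le0\}$$

is smaller than $s+1$.

By Tanaka's formula, the positive part $Z^+$ is a submartingale. Also $\mathbb E Z^+(s+1)\le q$. Doob's inequality gives $\mathbb P(\tau<s+1)\le\sqrt q$. Applying (3) to $Z'$ at time $\tau$, we obtain

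$$\mathbb P\big(H,\ Z(s+1)-Z'(s+1)>\sqrt q\big)\le q^{3/2}.\tag{9}$$

Set $c=\sqrt{2/(\pi(k-1))}\le1$. A Brownian motion started from $z>0$ avoids zero for time $k-1$ with probability at most $cz$. So, on $H$,

$$\mathbb P\big(Z(s+k)>0\mid\mathcal F_{s+1}\big)\le c\,Z(s+1)+q.$$

Since $\mathbb P(H)\le q$, this and (9) bound the probability in the statement by

$$c\,\mathbb E\big[Z'(s+1)\mathbf 1_H\big]+3q^{3/2}.$$

Finally, the density of $-Z'(s)$ on $(0,\infty)$ is at most $c$. Equation (2) therefore gives

$$\mathbb E\big[Z'(s+1)\mathbf 1_H\big]\le c\int_0^\infty\!\!\int_0^\infty2q\,\bar\Phi(y+\xi)\,dy\,d\xi=\frac{cq}2.$$

As $c^2/2=1/(\pi(k-1))$, the lemma follows. ∎

To concatenate chains at the next scale, we must keep the endpoints $0$ and $M$. We define a run $I$ of discarded blocks, where block $i$ is $[i-1,i]$.

- If there is no descent, let $I=\emptyset$.
- If there are at least two descents, or if $M\prec0$, let $I=\{1,\dots,M\}$. This case has probability at most $M^2q^2+q\le2q$.
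- Otherwise some $G_s$ occurs and $0\prec M$. We let $I=\{x+1,\dots,y\}$, for integers $x\le s<y$ chosen so that $\{0,\dots,x\}\cup\{y,\dots,M\}$ is a chain.

Here is the choice in the last case. Suppose first that $a\le b$. If $a\le s$, take $(x,y)=(s-a,s+1)$. If $a=s+1$, take $x=0$ and let $y$ be the least $j>s$ with $0\prec j$. When $b<a$, make the mirror-image choice. In each situation,

$$|I|\le\min(a,b)+1+K,$$

where $K$ counts the integers in $[0,M]$ that are inverted with $0$ or with $M$.

We have $\mathbb E K\le2qM$ and $K\le2M$. Let $R=|I|$. Summing Lemma 5.3 over $s$ and $k$, and using $M\sqrt q\le1$, we get

$$\mathbb P(R>0)\le qM,\qquad\mathbb E R\le\frac q\pi M\log M+O(qM),\qquad\mathbb E R^2=O(qM^2).\tag{10}$$

*Proof of the lower bound in Theorem 1.3.* Call a chain in an interval $[s,t]$ *anchored* if each of its points $w$ satisfies $s\prec w\prec t$.

For an interval of length $1/q$, let $U_0=1$ if it contains a Poisson point and its first Poisson point is anchored. Otherwise let $U_0=0$. Then

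$$\mathbb P(U_0=0)\le e^{-1/q}+2q\le3q,$$

so $\operatorname{Var}U_0\le4q(\mathbb E U_0)^2$ for small $q$.

For an interval of length $M^{n+1}/q$, rescale to $[0,M]$ and let $U_{n+1}$ be the sum of the values of $U_n$ over the blocks outside $I$.

If any block is retained, then the endpoints of the retained blocks, together with $0$ and $M$, form a chain. By transitivity, anchored chains in these blocks concatenate into an anchored chain of the whole interval. By induction, each interval of length $M^n/q$ contains an anchored chain of $U_n$ Poisson points. In particular, $L(M^n/q)\ge U_n$.

Lemma 5.1 and (10) now give

$$\underline\alpha\ge\frac{\log\big(M-\frac q\pi M\log M-O(qM)\big)}{\log M}=1-\frac q\pi-O\Big(\frac q{\log(1/q)}\Big).$$

No constant in this section depends on $\rho$. Together with Proposition 2.3, this completes the proof of Theorem 1.3. ∎

## 6. Open problems

- For $q<1/2$, what is the limit of the exponent as $\rho\to-1$? Theorem 1.1 shows that its excess over $1/2$ vanishes as $q\uparrow1/2$. Theorem 1.2 shows that this excess is at least of order $1/2-q$. We do not expect the linear bound to be sharp.
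- The first-order term in Theorem 1.3 is independent of $\rho$. Is the error $O(q^2)$, and how does the second-order term depend on $\rho$?
- Is there an analogue of Theorem 1.3 as $q\to1$? Typical pairs of blocks are inverted in that regime, so the argument of Section 5 does not apply.

## References

[ABB+25] A. Adhikari, J. Borga, T. Budzinski, W. Da Silva, D. Sénizergues. *The longest increasing subsequence of Brownian separable permutons.* arXiv:2506.19123.

[ABP17] O. Angel, R. Balka, Y. Peres. *Increasing subsequences of random walks.* Math. Proc. Cambridge Philos. Soc. 163 (2017).

[BBT23] Q. Berger, L. Béthencourt, C. Tardif. *Persistence problems for additive functionals of one-dimensional Markov processes.* Preprint, 2023.

[BDG23] J. Borga, W. Da Silva, E. Gwynne. *Power-law bounds for increasing subsequences in Brownian separable permutons and homogeneous sets in Brownian cographons.* arXiv:2303.17030.

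[Ber96] J. Bertoin. *Lévy Processes.* Cambridge University Press, 1996.

[BFW26] J. Borga, V. Féray, P. Winkler. *Permutons.* arXiv:2611.12104.

[BGS22] J. Borga, E. Gwynne, X. Sun. *Permutons, meanders, and SLE-decorated Liouville quantum gravity.* arXiv:2207.02319.

[BGSP26] J. Borga, E. Gwynne, O. Solé-Pi. *Tightness of longest directed path distances in bipolar-oriented planar maps.* arXiv:2612.18917.

[BGW26] J. Borga, E. Gwynne, Y. Wang. *Universality of directed distances in bipolar-oriented planar maps.* arXiv:2612.18916.

[Bor21] J. Borga. *Random Permutations: A geometric point of view.* Ph.D. thesis, arXiv:2107.09699.

[Bor23] J. Borga. *The skew Brownian permuton: a new universality class for random constrained permutations.* Proc. London Math. Soc. 126 (2023). arXiv:2112.00156.

[EKK+00] F. Ergün, S. Kannan, S. R. Kumar, R. Rubinfeld, M. Viswanathan. *Spot-checkers.* J. Comput. System Sci. 60 (2000).

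[MS19] J. Miller, S. Sheffield. *Liouville quantum gravity spheres as matings of finite-diameter trees.* Ann. Inst. Henri Poincaré Probab. Stat. 55 (2019).

[Sie76] D. Siegmund. *The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes.* Ann. Probab. 4 (1976).
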